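\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{a4wide}
\usepackage{amssymb}
\usepackage[all]{xy}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rt}{\widetilde{\mathbb{R}}}
\newcommand{\Sone}{\mathbb{S}^1}
\newcommand{\Yb}{\bar{Y}}
\newcommand{\Yet}{\bar{Y}_{et}}
\newcommand{\FF}{\mathfrak{F}}
\newcommand{\Wt}{\widetilde{W}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\D}{\mathcal{D}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}

\title{Weil-\'etale complexes of number fields and the transfer}
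\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Morin has shown that the expected Weil-\'etale cohomology of a totally
imaginary number field is the hypercohomology of a truncated complex of
\'etale sheaves. We deduce this theorem, for every number field, from the
transfer axiom for the Weil group. The proof uses the cohomology of the Weil
group in degrees at most two only. We include short proofs of the two results
of Morin on which the construction of the complex rests.
\end{abstract}

\maketitle

\footnotetext{\emph{Mathematics subject classification}: 14F20 (primary),
11R37, 14G10 (secondary). \emph{Keywords}: Weil-\'etale cohomology, Weil group,
transfer, topos.}

\section{Introduction}

Let $K$ be a number field and let $\Yb$ be $\Spec\mathcal{O}_K$ completed by its
archimedean places. Lichtenbaum \cite{Lichtenbaum} has used the Weil group
$W_K$ to define groups $H^n_W(\Yb,\Z)$ which, for $n\leq3$, account for the
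special value of the Dedekind zeta function at $s=0$. They were expected to
vanish for $n\geq4$, but Flach \cite{Flach} found that, for $K$ totally
imaginary, they have infinite rank in all even degrees $n\geq 4$. Morin
\cite{Morin} then showed that the unwanted groups can be removed locally for the
Artin-Verdier \'etale topology. He described the sheaves on Lichtenbaum's sites,
constructed an \'etale complex $R\Z$ with hypercohomology $H^*_W(\Yb,\Z)$, and
proved for $K$ totally imaginary that
\begin{equation}\label{main}
H^n(\Yet,\tau_{\leq2}R\Z)=\Z,\ \ 0,\ \ \Pic^1(\Yb)^{\D},\ \ \mu_K^{\D},\ \ 0
\qquad\text{for } n=0,\ 1,\ 2,\ 3,\ \geq4,
\end{equation}
together with a version with compact support. Here $\D$ denotes the Pontryagin
dual. Our purpose is to give a simpler proof of this theorem.

Two proofs of (\ref{main}) are known to us. Both show first that the cohomology
sheaf $R^2\Z$ is acyclic, and then combine this with the Artin-Verdier
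cohomology of $\Z$. In \cite[\S9]{Morin} acyclicity is extracted from Flach's
analysis of $H^4(W_K,\Z)$. In \cite[\S6]{MorinI}, which works in an axiomatic
setting, it comes from an explicit determination of the sheaf in terms of global
units (see Theorem 6.15 there), by way of the connected components of id\`ele
class groups.

We do not study $R^2\Z$, and work instead with the truncated complex as a
whole. For a Galois extension $E/F$ of number fields, the transfer identifies
$W_F^{ab}=C_F$ with the invariants of $W_E^{ab}=C_E$. A diagram chase turns this
into the statement that the module of $2$-cocycles of $W_E$ is cohomologically
trivial (Lemma \ref{lem-chase}). Thus truncation in degree two commutes with
Galois cohomology. It follows that the groups (\ref{main}) in positive degrees
are the cohomology of the complex
\[
(C_K^1)^{\D}\longrightarrow\bigoplus_v U_v^{\D}
\]
placed in degrees $2$ and $3$, where $U_v$ is the group of local units, and this
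is the theorem. The argument needs no cohomology of $W_K$ beyond degree two, no
information on the connected component of $C_K$, no Artin-Verdier duality and no
bound on the cohomological dimension of $K$. It treats real places like all
others, so the assumption that $K$ is totally imaginary, made in
\cite[\S9]{Morin} and \cite[Theorem 1.1]{MorinI}, disappears.

Lemma \ref{lem-chase} is modelled on the classical characterization of profinite
groups of strict cohomological dimension two by the transfer
\cite[(3.6.4)]{NSW}. The two-term complex above is the one that occurs in
Lichtenbaum's computation in degrees $\leq 3$. Class formations have recently
been used by Clausen \cite{Clausen} to remove the higher cohomology of $W_K$ in
a different way, by adding higher homotopy groups to its classifying space; we
do not use that work.

Section 2 lists the classical facts we need. In Section 3 we identify the
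sheaves on Lichtenbaum's sites. The plan and the generators are those of
\cite[\S5]{Morin}, and we shorten the verifications. In Section 4 we construct
$R\Z$ as the value of a single derived functor, which replaces the projective
limits of topoi of \cite[\S\S7--8]{Morin}. Section 5 contains the proof of
(\ref{main}). We take definitions from \cite{Morin}, but no result of
\cite{Morin} or \cite{MorinI} is used.

\section{Notation}

We fix an algebraic closure $\bar K$ of $K$. The letter $v$ denotes a place of
$K$, and $Y_\infty$ is the set of archimedean places. For each $v$ we fix a
place $\bar v$ of $\bar K$ above it, with inertia group $I_v\subset G_K$. The
quotient $G_{k(v)}$ of the decomposition group by $I_v$ is $\widehat\Z$ for
finite $v$ and is trivial for $v\in Y_\infty$.

For a number field $F$, let $C_F$ be the id\`ele class group and $C_F^1$ the
compact subgroup of classes of absolute value one. For a place $x$ of $F$, let
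$U_x$ be the maximal compact subgroup of $F_x^\times$. There is an exact
sequence of compact groups
\begin{equation}\label{pic}
1\longrightarrow\mu_K\longrightarrow\prod_vU_v\longrightarrow C_K^1
\longrightarrow\Pic^1(\Yb)\longrightarrow1,
\end{equation}
by Kronecker's theorem on roots of unity and by the definition of $\Pic^1(\Yb)$.

\subsection{Weil groups}\label{ss-weil}
Our reference is \cite[\S1]{Tate}. A finite extension $F\subset\bar K$ of $K$
determines an open subgroup $W_F\subset W_K$ and an isomorphism
$C_F\simeq W_F^{ab}$. The following is part of the definition of a Weil group.
\begin{itemize}
\item[(W)] If $E/F$ is Galois, the action of $W_F$ on $W_E^{ab}$ by conjugation
is the Galois action on $C_E$, and the transfer $W_F^{ab}\to W_E^{ab}$ is the
inclusion $C_F\to C_E$.
\end{itemize}
By Hilbert's Theorem 90, the image of this inclusion is $C_E^{\Gal(E/F)}$.

Let $W_v$ be the Weil group of $K_v$ and $W_v^1$ the kernel of its absolute
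value. The group $W_v^1$ is $I_v$ for finite $v$ and is a compact Lie group for
$v\in Y_\infty$. One has $W_v=W_v^1\rtimes W_{k(v)}$, with $W_{k(v)}=\Z$ or $\R$
respectively. We fix Weil maps $\theta_v:W_v\to W_K$ belonging to the places
$\bar v$. They induce the natural maps $F_x^\times\to C_F$ on abelianizations,
for all $F$ and $x=\bar v|_F$. They are injective on $W_v^1$: its group of
components is $I_v\subset G_K$, and for $v\in Y_\infty$ its identity component
embeds in $C_F$ when $F$ is totally imaginary.

Let $\Lambda$ be the directed set of pairs $\lambda=(L,S)$, where
$L\subset \bar K$ is finite Galois over $K$ and $S$ is a finite set of places
containing $Y_\infty$ and the places ramified in $L$. Let $W_\lambda=W_{L/K,S}$
be the quotient of the relative Weil group $W_{L/K}$ by the subgroup
$\prod_{x\nmid S}U_x$ of $C_L$. It is locally compact and finite-dimensional, it
is the product of a compact group by $\R$, and $W_K=\varprojlim W_\lambda$. For
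$v\notin S$ the image of $W_v^1$ in $W_\lambda$ is trivial. See
\cite[\S3]{Lichtenbaum}.

\subsection{Classifying topoi}\label{ss-BG}
Topological spaces are taken in a fixed universe, and sheaves have values in a
larger one. Let $\mathcal{T}$ be the topos of sheaves on the category of spaces
for the topology of open covers, and let $y$ be the Yoneda embedding. A family
$\{X_i\to X\}$ admits local sections if and only if $\{yX_i\to yX\}$ is
epimorphic. For a topological group $G$, let $B_G$ be the topos of
$yG$-objects of $\mathcal{T}$ and put $H^n(G,-)=H^n(B_G,-)$. This agrees with
the definition of \cite{Lichtenbaum}, by \cite[Corollary 2]{Flach}. We write
$\Rt=y\R$.

For a subgroup $H\subset G$ one has $B_H\simeq B_G/(yG/yH)$, so restriction to
$H$ preserves injective abelian objects \cite[IV.5.8]{SGA4}. From
\cite[1.3, 1.5, 3.4 and its proof, 3.5]{Lichtenbaum} we use the following.
\begin{itemize}
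\item[(a)] $H^1(G,A)=\Hom_{cont}(G,A)$ if $G$ acts trivially on $A$, and
$0\to\Z\to\R\to\Sone\to0$ gives a long exact cohomology sequence.
\item[(b)] $H^n(G,\Rt)=0$ for $n\geq1$ if $G$ is compact, and for $n\geq2$ if
$G=W_{L/K,S}$.
\item[(c)] $H^n(\R,\Z)=0$ for $n\geq1$.
\end{itemize}

\subsection{The Artin-Verdier site}\label{ss-AV}
A connected \'etale $\Yb$-scheme $V$ consists of a finite extension $F=K(V)$ of
$K$ and a cofinite set of places of $F$, all unramified over $K$. An archimedean
place $x\mid v$ counts as unramified if $F_x=K_v$. We write $x\in V$ for these
places. The site $Et_{\Yb}$ consists of the finite sums of such objects, the
coverings being the surjective families, and $\Yet$ is its topos. Every covering
has a finite subcovering, so cohomology commutes with direct sums. The geometric
fibres of a connected $V$ are the finite sets
\[
V_0=\Hom_K(F,\bar K),\qquad V_v=\{\sigma\in V_0:\ \sigma^*\bar v\in V\}.
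\]
The group $G_K$ acts on $V_0$ and $G_{k(v)}$ acts on $V_v$. The fibre functors
commute with finite limits and take coverings to surjective families.

The generic point and the closed points give direct image functors $\iota_*$ and
$u_{v*}$, defined on discrete modules over $G_K$ and $G_{k(v)}$ by
\[
\iota_*N(V)=\Hom_{G_K}(V_0,N),\qquad u_{v*}P(V)=\Hom_{G_{k(v)}}(V_v,P).
\]
The sheaf $R^q\iota_*N$ is associated with $V\mapsto H^q(G_{K(V)},N)$. The
functor $u_{v*}$ is exact, and $H^n(\Yet,u_{v*}P)=H^n(G_{k(v)},P)$.

\subsection{Cohomologically trivial modules}\label{ss-ct}
A module $A$ over a finite group $G$ is \emph{cohomologically trivial} if
$\widehat H^n(H,A)=0$ for all $n\in\Z$ and all subgroups $H$. By the theorem of
Nakayama and Tate it suffices to check this for two consecutive values of $n$
\cite[IX, Theorem 8]{Serre}. In particular, $A$ is cohomologically trivial if
and only if the norm $A_H\to A^H$ is bijective for every $H$. This condition is
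preserved by Pontryagin duality between compact and discrete modules. It holds
for the units of a finite unramified extension of non-archimedean local fields
\cite[(7.1.2)]{NSW}.

\section{Lichtenbaum's sites and the flask topoi}

In this section $W$ is either $W_K$ or one of the $W_\lambda$. Let $\Wt_v$ and
$\Wt_v^1$ be the images of $W_v$ and $W_v^1$ in $W$, so that
$\Wt_v=\Wt^1_v\rtimes W_{k(v)}$. We write $\theta_v:\Wt_v\to W$ and
$q_v:\Wt_v\to W_{k(v)}$ for the inclusion and the projection, and also for the
induced morphisms of classifying topoi.

\begin{defn}[\cite{Lichtenbaum}, \cite{Morin}]
An object of the site $T_W$ consists of a $W$-space $X_0$ and, for each $v$, a
$W_{k(v)}$-space $X_v$ with a continuous $\Wt_v$-equivariant map $X_v\to X_0$. A
family of morphisms is a covering if it admits local sections in every
component.

An object $\cF$ of the \emph{flask} category $\FF_W$ consists of an object
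$\cF_0$ of $B_W$ and, for each $v$, an object $\cF_v$ of $B_{W_{k(v)}}$ with a
map $f_v:q_v^*\cF_v\to\theta_v^*\cF_0$. In both categories, morphisms are
compatible families of morphisms of the components.
\end{defn}

\begin{lem}\label{lem-sections}
The projection $W\to W/\Wt_v^1$ has local sections.
\end{lem}

\begin{proof}
The projection of a finite-dimensional locally compact group onto its quotient
by a closed subgroup has local sections \cite{Nagami}. This settles the case
$W=W_\lambda$. For $W=W_K$, there is a continuous homomorphism $\pi:W\to W'$ to
such a group which is injective on $H=\Wt_v^1$. For finite $v$ take $W'=G_K$.
For $v\in Y_\infty$ take $W'=W_\lambda$ with $\lambda$ large, using the
descending chain condition on closed subgroups of a compact Lie group. A local
section at the base point of $W'/H$ amounts to a continuous right
$H$-equivariant map to $H$ from an $H$-stable open neighbourhood of $1$.
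Composing with $\pi$ gives such a map for $W$.
\end{proof}

Applying $y$ to each component gives a functor $\mathrm{y}:T_W\to\FF_W$.

\begin{thm}[{cf. \cite[Theorem 5.9]{Morin}}]\label{thm-flask}
The category $\FF_W$ is a topos, and $\cF\mapsto\Hom(\mathrm{y}(-),\cF)$ is an
equivalence from $\FF_W$ to the category of sheaves on $T_W$.
\end{thm}

\begin{proof}
By adjunction, $f_v$ is a map $\cF_v\to q_{v*}\theta_v^*\cF_0$. So $\FF_W$ is
obtained by gluing two topoi along the left exact accessible functor
$(q_{v*}\theta_v^*)_v:B_W\to\prod_vB_{W_{k(v)}}$, and is therefore a topos
\cite[IV.9.5.4]{SGA4}. Finite limits and colimits are computed componentwise,
since $q_v^*$ and $\theta_v^*$ preserve them. Hence $\mathrm{y}$ inherits three
properties from $y$: it is fully faithful, it is left exact, and a family is a
covering exactly when its image is epimorphic. By the comparison lemma
\cite[III.3.3 and IV.1.2.1]{SGA4}, it remains to see that $T_W$ generates
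$\FF_W$.

Let $X$ be a space. Let $X[0]$ be the object with generic component $W\times X$
and all other components empty. Let $X[v]$ be the object given by the inclusion
\[
X[v]_v=\Wt_v/\Wt_v^1\times X\longrightarrow W/\Wt_v^1\times X=X[v]_0,
\]
with all other components empty. Clearly $\Hom(\mathrm{y}X[0],\cF)=\cF_0(X)$.
Lemma \ref{lem-sections} gives $y(W/\Wt_v^1)=yW/y\Wt_v^1$. So a map
$\mathrm{y}X[v]\to\cF$ consists of a section $s\in\cF_v(X)$ and a
$y\Wt_v^1$-invariant section $s_0\in\cF_0(X)$ such that $s_0=f_v(s)$. As
$f_v(s)$ is always invariant, $\Hom(\mathrm{y}X[v],\cF)=\cF_v(X)$. The maps from
these objects to $\cF$ are thus jointly epimorphic in every component.
\end{proof}

\section{The \'etale complex of a Weil-\'etale sheaf}

Put $\FF_\lambda=\FF_{W_\lambda}$. For $\lambda\leq\lambda'$, letting
$W_{\lambda'}$ act through $W_\lambda$ on generic components defines the inverse
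image functor $t^*:\FF_\lambda\to\FF_{\lambda'}$ of a morphism of topoi. It
extends the inclusion $T_{W_\lambda}\subset T_{W_{\lambda'}}$. A
\emph{system} $\cA$ is a family of abelian objects $\cA_\lambda$ of
$\FF_\lambda$ with transitive maps $t^*\cA_\lambda\to\cA_{\lambda'}$. Examples
are $\Z$ and $\Rt$, placed in every component with trivial action.

Systems are the abelian objects of the total topos of $(\FF_\lambda)$
\cite[VI.7.4]{SGA4}, so there are enough injective systems. If $I$ is injective,
so is each $I_\lambda$. Indeed, $\cA\mapsto\cA_\lambda$ has an exact left
adjoint, which sends $\mathcal{B}$ to the system equal to $t^*\mathcal{B}$ at
$\lambda'\geq\lambda$ and to $0$ elsewhere.

Let $V$ be an \'etale $\Yb$-scheme. When $\lambda=(L,S)$ is so large that $G_L$
acts trivially on $V_0$, the inclusions $V_v\subset V_0$ form an object of
$\FF_\lambda$, again denoted by $V$. We set
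\[
H^n_W(V,\cA)=\varinjlim_\lambda H^n(\FF_\lambda/V,\cA_\lambda),\qquad
\zeta_*\cA(V)=H^0_W(V,\cA)=\varinjlim_\lambda\cA_\lambda(V).
\]
By Theorem \ref{thm-flask}, $H^n_W(\Yb,\cA)$ is Lichtenbaum's Weil-\'etale
cohomology.

\begin{thm}[{cf. \cite[Theorem 8.5]{Morin}}]\label{thm-RA}
The functor $\zeta_*$ is a left exact functor from systems to abelian sheaves on
$Et_{\Yb}$. The complex $R\cA:=R\zeta_*\cA$, which is functorial in $\cA$ as an
object of $D^+(\Yet)$, satisfies $H^n(V,R\cA)=H^n_W(V,\cA)$ for all $V$. Hence
its cohomology sheaf $R^q\cA$ is associated with $V\mapsto H^q_W(V,\cA)$, and
there is a spectral sequence
\[
H^p(\Yet,R^q\cA)\Longrightarrow H_W^{p+q}(\Yb,\cA).
\]
\end{thm}

\begin{proof}
A finite covering $\{V_i\to V\}$ defines a covering in $\FF_\lambda$ for all
large $\lambda$, with the same fibre products. Its augmented \v Cech complex with
values in $\zeta_*\cA$ is the filtered colimit of those with values in the
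$\cA_\lambda$. So $\zeta_*\cA$ is a sheaf, and $\zeta_*$ is clearly left exact.
If $I$ is injective, all these \v Cech complexes are exact. Finite coverings
being cofinal, Cartan's criterion \cite[Tag 03F9]{Stacks} gives
$H^p(V,\zeta_*I)=0$ for all $V$ and $p\geq1$. For an injective resolution
$\cA\to I^\bullet$ we obtain
\[
H^n(V,R\cA)=H^n(\zeta_*I^\bullet(V))
=\varinjlim_\lambda H^n(I^\bullet_\lambda(V))=H^n_W(V,\cA).\qedhere
\]
\end{proof}

\section{The truncated complexes}

We compare $R\Z$ with its analogue at the generic point. Let
$j:B_{W_\lambda}\to\FF_\lambda$ be the morphism with $j^*\cF=\cF_0$. The object
$j_*N$ has generic component $N$ and $v$-component $q_{v*}\theta_v^*N$. Systems
on the topoi $B_{W_\lambda}$ are defined as in Section 4 and have the same
properties. The adjoint pair $(j^*,j_*)$ extends to systems, index by index.
Choose an injective resolution $\Z\to J^\bullet$ of systems on the
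$B_{W_\lambda}$. Since $j^*$ is exact, $j_*J^\bullet$ is a complex of injective
systems. We put
\[
\cM=\zeta_*j_*J^\bullet=R\zeta_*(j_*J^\bullet).
\]
For a finite extension $F\subset\bar K$ of $K$, let
$X_F=\Hom_K(F,\bar K)=W_K/W_F$ and
\[
M(F)=\varinjlim_\lambda J_\lambda^\bullet(X_F).
\]
Then $\cM(V)=M(F)$ for every connected $V$ with $K(V)=F$. In other words
$\cM=\iota_*M$, where $M=\varinjlim_FM(F)$ is a complex of discrete
$G_K$-modules with $M^{G_F}=M(F)$.

\subsection{The generic point}

\begin{lem}\label{lem-chase}
Let $G$ be a finite group and let $A=(A^0\to A^1\to\cdots)$ be a complex of
cohomologically trivial $G$-modules. Assume that, for every subgroup $H$, one
has $H^1(A^H)=0$ and the norm induces a bijection $H^2(A)_H\to H^2(A^H)$. Then
$Z=\ker(A^2\to A^3)$ is cohomologically trivial.
\end{lem}

\begin{proof}
The norm $N$ of a subgroup $H$ gives a morphism of complexes
\[
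\xymatrix{
A^0_H\ar[r]\ar[d]^{\simeq}&A^1_H\ar[r]\ar[d]^{\simeq}&Z_H\ar[r]\ar[d]^{N}
 &H^2(A)_H\ar[r]\ar[d]^{\simeq}&0\\
(A^0)^H\ar[r]&(A^1)^H\ar[r]&Z^H\ar[r]&H^2(A^H)\ar[r]&0.}
\]
The bottom row is exact, and the top row is exact at $Z_H$ and at $H^2(A)_H$. It
follows at once that $N:Z_H\to Z^H$ is onto. If $z\in Z_H$ and $Nz=0$, then
$z=da$ with $a\in A^1_H$. As $Na$ is a cocycle, $Na=dNb=Ndb$ for some
$b\in A^0_H$. So $a=db$ and $z=0$. We conclude by \S\ref{ss-ct}.
\end{proof}

\begin{lem}\label{lem-transfer}
One has $H^n(M(F))=\Z,\ 0,\ (C_F^1)^{\D}$ for $n=0,1,2$. If $E/F$ is finite
Galois with group $G$, the complex $M(E)$ satisfies the hypotheses of Lemma
\ref{lem-chase}.
\end{lem}

\begin{proof}
For $\lambda=(L,S)$ with $F\subset L$, the image $W_{F,\lambda}$ of $W_F$ in
$W_\lambda$ is the group $W_{L/F,S_F}$, where $S_F$ is the set of places of $F$
above $S$. We have $H^n(M(F))=\varinjlim H^n(W_{F,\lambda},\Z)$. This is $\Z$
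for $n=0$. It vanishes for $n=1$, since $W_{F,\lambda}$ has no nonzero
continuous homomorphism to $\Z$. By \S\ref{ss-BG} (a) and (b), the connecting
map
\[
\delta:C_F^{\D}=\varinjlim_\lambda H^1(W_{F,\lambda},\Sone)\longrightarrow H^2(M(F))
\]
is onto, and its kernel consists of the characters $|\cdot|^{it}$ with
$t\in\R$. Thus $H^2(M(F))=(C_F^1)^{\D}$, as in \cite[\S3]{Lichtenbaum}.

Let $H\subset G$ be a subgroup, with fixed field $F'$. The map $X_E\to X_{F'}$ is
an $H$-torsor, and its \v Cech complex with values in $J^n_\lambda$ is the
cochain complex of $H$ with values in $J^n_\lambda(X_E)$. As $J_\lambda^n$ is
injective, we get $M(E)^H=M(F')$ and $H^p(H,M^n(E))=0$ for $p\geq1$. So the terms
of $M(E)$ are cohomologically trivial, and $H^1(M(E)^H)=0$.

The norm $M(E)\to M(F')$ is summation along the fibres of $X_E\to X_{F'}$, so it
induces the corestriction from $W_{E,\lambda}$ to $W_{F',\lambda}$.
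Corestriction is natural in the coefficients and commutes with $\delta$. On
$H^1(-,\Sone)$ it is composition with the transfer: this can be checked after
forgetting the topology, and is then the usual description of the transfer
\cite[VII, \S8]{Serre}. By (W), the norm $H^2(M(E))\to H^2(M(F'))$ is therefore
the restriction of characters $(C_E^1)^{\D}\to(C_{F'}^1)^{\D}$. Since $C_E^1$ is
compact and $C^1_{F'}=(C_E^1)^H$, this map identifies $(C_{F'}^1)^{\D}$ with the
$H$-coinvariants of $(C_E^1)^{\D}$.
\end{proof}

\begin{prop}\label{prop-generic}
One has $H^n(\Yet,\tau_{\leq2}\cM)=\Z,\ 0,\ (C_K^1)^{\D}$ for $n=0,1,2$, and
$H^n(\Yet,\tau_{\leq2}\cM)=0$ for $n\geq3$.
\end{prop}

\begin{proof}
Let $Z=\ker(M^2\to M^3)$, so that
$\tau_{\leq2}\cM=(\iota_*M^0\to\iota_*M^1\to\iota_*Z)$. Let $N$ be one of $M^0$,
$M^1$, $Z$. By the two lemmas, $N^{G_E}$ is a cohomologically trivial
$\Gal(E/F)$-module for all finite Galois $E/F$. The limit over $E$ gives
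$H^p(G_F,N)=0$ for all $F$ and all $p\geq1$. Hence $R^p\iota_*N=0$ and
$H^p(\Yet,\iota_*N)=H^p(G_K,N)=0$ for $p\geq1$. The hypercohomology of
$\tau_{\leq2}\cM$ is thus the cohomology of its complex of global sections, which
is $\tau_{\leq2}M(K)$.
\end{proof}

\subsection{The closed points}

\begin{lem}\label{lem-Rj}
In $\FF_\lambda$ one has $j_*\Z=\Z$ and $R^1j_*\Z=0$. The generic component of
$R^2j_*\Z$ is zero, and its $v$-component is the discrete $W_{k(v)}$-module
$(\Wt_v^1)^{\D}$.
\end{lem}

\begin{proof}
The generic component of $R^nj_*\Z$ vanishes for $n\geq1$, because $j^*j_*$ is
the identity. The $v$-component is $R^nq_{v*}\Z$, because $\theta_v^*$ is exact
and preserves injectives. Put $H=\Wt_v^1$. As an object of $\mathcal{T}$, this
component is the sheaf associated with $X\mapsto H^n(B_H/X,\Z)$, where $H$ acts
trivially on the space $X$. The covering $H\times X\to X$ gives a spectral
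sequence converging to these groups, with $E_1^{a,b}=H^b(H^a\times X,\Z)$. As $H$
is compact, proper base change shows that the colimit of $E_1^{a,b}$ over the
neighbourhoods of a point of $X$ is $H^b(H^a,\Z)$. So $R^nq_{v*}\Z$ is the
discrete group $H^n(H,\Z)$, with $W_{k(v)}$ acting by conjugation (compare
\cite[Proposition 9.2]{Flach}). By \S\ref{ss-BG} (a) and (b), this group is $\Z$,
$0$, $H^{\D}$ for $n=0,1,2$.
\end{proof}

\begin{prop}\label{prop-closed}
The sheaf $\cU=\zeta_*R^2j_*\Z$ satisfies $H^n(\Yet,\cU)=0$ for $n\geq1$, and
there is an exact triangle
\begin{equation}\label{triangle}
\tau_{\leq2}R\Z\longrightarrow\tau_{\leq2}\cM\longrightarrow\cU[-2]\longrightarrow.
\end{equation}
The map induced by the second arrow on $H^2(\Yet,-)$ is the restriction of
characters $(C_K^1)^{\D}\to\bigoplus_vU_v^{\D}$.
\end{prop}

\begin{proof}
For a given $\lambda$, almost all the groups $(\Wt_v^1)^{\D}$ vanish. For a given
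$v$, their union over $\lambda$ is $(W_v^1)^{\D}$, since $W_v^1$ embeds in
$W_K=\varprojlim W_\lambda$. For $V$ connected with $K(V)=F$, Lemma \ref{lem-Rj}
therefore gives
\begin{equation}\label{U}
\cU(V)=\bigoplus_v\Hom_{W_{k(v)}}\bigl(V_v,(W_v^1)^{\D}\bigr)
=\bigoplus_{x\in V}U_x^{\D}.
\end{equation}
For the second equality, note that the orbits in $V_v$ are the places $x\in V$
above $v$. If $W_{k(x)}$ is the stabilizer of such an orbit, the Weil group of
$F_x$ is $W_v^1\rtimes W_{k(x)}$. Its abelianization is $F_x^\times$, so the
$W_{k(x)}$-invariant characters of $W_v^1$ are the characters of $U_x$.

Thus $\cU=\bigoplus_vu_{v*}P_v$ for discrete $G_{k(v)}$-modules $P_v$. If $v$ is
finite, the invariants of $P_v$ under an open subgroup of $G_{k(v)}$ are the dual
of the units of the corresponding unramified extension of $K_v$. They are
cohomologically trivial by \S\ref{ss-ct}, so $H^n(G_{k(v)},P_v)=0$ for $n\geq1$.
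The same holds for $v\in Y_\infty$, where $G_{k(v)}=1$. This proves the first
assertion.

By Lemma \ref{lem-Rj} there is an exact triangle
$\Z\to j_*J^\bullet\to\tau_{\geq2}j_*J^\bullet\to$. Applying $R\zeta_*$, we find
$R^q\Z=\mathcal{H}^q(\cM)$ for $q\leq1$ and an exact sequence
\begin{equation}\label{R2}
0\longrightarrow R^2\Z\longrightarrow\mathcal{H}^2(\cM)
\overset{r}{\longrightarrow}\cU.
\end{equation}
The map $r$ comes from the maps $H^2(\cM(V))\to\cU(V)$ which restrict a
cohomology class to the groups $W_v^1$. Restriction commutes with $\delta$. By
\S\ref{ss-weil}, these maps are therefore dual to the natural maps of compact
groups
\[
\prod_{x\in V}U_x\longrightarrow C_F^1 .
\]
If $V$ omits a place of $F$, this map is injective, because a principal id\`ele
with one component equal to $1$ is trivial. Its dual is then onto. Every
\'etale $\Yb$-scheme is covered by such $V$, so $r$ is an epimorphism. Hence the
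cone of $\tau_{\leq2}R\Z\to\tau_{\leq2}\cM$ has a single cohomology sheaf, namely
$\cU$ in degree $2$. This gives (\ref{triangle}), and the case $V=\Yb$ of the
description of $r$ gives the last assertion.
\end{proof}

\subsection{Hypercohomology of the complexes}

\begin{thm}[{cf. \cite[Theorem 9.5]{Morin}}]\label{thm-main}
Let $K$ be any number field. The complex of \'etale sheaves
$R_W\Z:=\tau_{\leq2}R\Z$ is well defined up to quasi-isomorphism, and
\[
H^n(\Yet,R_W\Z)=
\begin{cases}
\Z& n=0,\\
0& n=1,\\
\Pic^1(\Yb)^{\D}& n=2,\\
\mu_K^{\D}& n=3,\\
0& n\geq4.
\end{cases}
\]
\end{thm}

\begin{proof}
Take the long exact sequence of (\ref{triangle}) and apply Propositions
\ref{prop-generic} and \ref{prop-closed}. This gives the result for $n\neq2,3$,
and an exact sequence
\[
0\to H^2(\Yet,R_W\Z)\to(C_K^1)^{\D}\to\bigoplus_vU_v^{\D}\to H^3(\Yet,R_W\Z)\to0.
\]
Compare it with the Pontryagin dual of (\ref{pic}).
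\end{proof}

For $\cA=\Z$ or $\Rt$, let $\phi_!\cA$ be the subsystem of $\cA$ obtained by
replacing the archimedean components by $0$.

\begin{thm}[{cf. \cite[Theorems 9.6 and 9.7]{Morin}}]\label{thm-compact}
Let $K$ be any number field, and put $R_W(\phi_!\Z):=\tau_{\leq2}R(\phi_!\Z)$.
Then
\[
H^n(\Yet,R_W(\phi_!\Z))=
\begin{cases}
\Z^{Y_\infty}/\Z& n=1,\\
\Pic^1(\Yb)^{\D}& n=2,\\
\mu_K^{\D}& n=3,\\
0&\text{otherwise.}
\end{cases}
\]
Moreover, $H^n(\Yet,R(\phi_!\Rt))$ is $\R^{Y_\infty}/\R$ for $n=1,2$ and is zero
otherwise.
\end{thm}

\begin{proof}
The quotient $\Z/\phi_!\Z$ is $\bigoplus_{v\in Y_\infty}i_{v*}\Z$, where $i_{v*}$
places an abelian object of $B_{W_{k(v)}}=B_\R$ in the $v$-component and $0$
elsewhere. The functor $i_{v*}$ is exact and is right adjoint to the exact
functor $\cF\mapsto\cF_v$. So $H^n_W(V,i_{v*}\Z)=H^n(\R,\Z)^{V_v}$, and
$R(i_{v*}\Z)=u_{v*}\Z$ by \S\ref{ss-BG} (c). The map of \'etale sheaves
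$\Z\to\bigoplus_{v\in Y_\infty}u_{v*}\Z$ is onto. Hence truncation yields an
exact triangle
\[
R_W(\phi_!\Z)\longrightarrow R_W\Z\longrightarrow
\bigoplus_{v\in Y_\infty}u_{v*}\Z\longrightarrow.
\]
The last term has cohomology $\Z^{Y_\infty}$, in degree $0$ only, and
$H^0(\Yet,R_W\Z)=\Z$ maps to it diagonally. The first assertion now follows from
Theorem \ref{thm-main}.

By Theorem \ref{thm-RA}, $H^n(\Yet,R(\phi_!\Rt))=H^n_W(\Yb,\phi_!\Rt)$. These
groups have the stated values by \cite[Theorem 6.3]{Lichtenbaum}.
\end{proof}

\begin{rem}
Since $\tau_{\geq3}R\Z$ has no hypercohomology in degrees $\leq2$, the map
$H^n(\Yet,R_W\Z)\to H^n_W(\Yb,\Z)$ is bijective for $n\leq2$ and injective for
$n=3$. It is bijective for $n=3$ as well, because $H^3_W(\Yb,\Z)$ has order
$|\mu_K|$ by \cite[Theorem 5.10]{Lichtenbaum}.
\end{rem}

The acyclicity of $R^2\Z$, from which the earlier proofs start, can now be
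recovered. Only here do we use Artin-Verdier duality, through its consequence
that $H^n(\Yet,\Z)=0$ for $n\geq4$ when $K$ is totally imaginary
\cite[II.3.1]{Milne}.

\begin{cor}[{cf. \cite[Theorem 9.4]{Morin}}]
If $K$ is totally imaginary, then $H^p(\Yet,R^2\Z)=0$ for all $p\geq1$.
\end{cor}

\begin{proof}
We have seen that $R^0\Z=\Z$ and $R^1\Z=0$. The triangle
$\Z\to R_W\Z\to R^2\Z[-2]\to$ shows that $H^p(\Yet,R^2\Z)$ is a quotient of
$H^{p+2}(\Yet,R_W\Z)$ for $p\geq1$. This settles the case $p\geq2$.

Fix a finite place $v$. As $\mu_K\subset U_v$, the summand $U_v^{\D}$ of
$\cU(\Yb)$ maps onto $H^3(\Yet,R_W\Z)$. So it maps onto $H^1(\Yet,R^2\Z)$ under
the connecting map of (\ref{R2}), and it suffices to lift it to
$\mathcal{H}^2(\cM)(\Yb)$. The terms of $M$ are $\iota_*$-acyclic by Lemma
\ref{lem-transfer}, so $\Z\to M$ induces a map
$R^2\iota_*\Z\to\mathcal{H}^2(\cM)$. It sends a character of $G_F$ to the
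corresponding character of $C_F^1$. The sheaf $R^2\iota_*\Z$ has generic stalk
zero, so it is the direct sum of the sheaves
$u_{w*}H^2(I_w,\Z)=u_{w*}I_w^{\D}$ over all places $w$. The global sections of
the summand at $v$ are the invariant characters of $I_v=W_v^1$, and by (\ref{U})
they map onto $U_v^{\D}\subset\cU(\Yb)$.
\end{proof}

\end{document}
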